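\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\tr}{\operatorname{tr}_{\mathrm{rel}}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\triv}{\mathrm{trivial}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ev}{{\bar0}}
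\newcommand{\od}{{\bar1}}

\begin{document}

\title[A Cheeger--M\"uller theorem for refined analytic torsion]{A Cheeger--M\"uller theorem for the refined analytic torsion of twisted de Rham complexes and flat superconnections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed oriented manifold of odd dimension. We compute the refined analytic torsion of the de Rham complex of an arbitrary flat complex vector bundle over $M$, twisted by an arbitrary flux form, including its phase and its sign. It is the Farber--Turaev torsion multiplied by an explicit fourth root of unity and by the exponentiated relative $\eta$-invariant of one half of the odd signature operator, the half being selected by the Euler structure. We define the refined analytic torsion of any $\Z_2$-graded flat superconnection and prove the formula in that generality. For zero flux the formula determines, on every component of the representation variety, the constant left open in the comparison theorem of Braverman and Kappeler.
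\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed connected oriented manifold of odd dimension $m=2r-1$ and let $(E,\nabla)$ be a flat complex vector bundle of rank $N$ over $M$. The line $\Det H^\bullet(M,E)$ contains the refined analytic torsion $\rho_\an(\nabla)$ of Braverman and Kappeler \cite{BK1,BK2}. Once an Euler structure and a cohomological orientation are chosen, it also contains the Farber--Turaev torsion \cite{Tu,FT}. In \cite{BK3} their ratio was computed up to an unknown constant of modulus one on each component of the representation variety. Huang \cite{H1} found this constant up to sign on the components that contain a unitary representation. For bundles with a non-degenerate symmetric bilinear form, the comparison theorems \cite{BK4,SZ} for the Burghelea--Haller torsion give information on the square of the ratio, but not on its sign. Farber \cite{Fa} described how the sign of the combinatorial torsion changes under deformations.

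Mathai and Wu \cite{MW} defined the Ray--Singer torsion of the twisted differential $\nabla^H=\nabla+H\wedge\cdot$, where $H$ is a closed odd form without a component of degree one. In \cite{H2} Huang constructed the refined analytic torsion of $\nabla^H$ and studied its invariance, its behavior under duality and its norm. Mickler compared the twisted and untwisted Ray--Singer metrics \cite{Mi1}. Recently \cite{Mi2} he proved the Cheeger--M\"uller theorem for flat superconnections proposed by Arias Abad and Sch\"atz \cite{AS}. His theorems are equalities of norms and say nothing about the phase.

In this paper we prove an equality of elements. Let $X$ be a nowhere vanishing vector field representing the Euler structure, and let $\rho_X(E)$ be the Farber--Turaev torsion for the orientation given by Poincar\'e duality. Up to terms of order zero, $X$ splits the odd signature operator as $\B_X^+\oplus\B_X^-$. Let $\eta_X(E)\in\C/\Z$ be the relative $\eta$-invariant of $\B_X^-$ with coefficients in $E$. We show that
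\begin{equation}\label{E:intro}
\rho_\an(\nabla)=i^{N\nu(M)}\,e^{-2\pi i\,\eta_X(E)}\,\rho_X(E),\qquad
\nu(M)=\sum_q(-1)^qq\,b_q+r\sum_{q\ \mathrm{even}}b_q,
\end{equation}
where $b_q$ are the Betti numbers of $M$. The bundle $E$ need not be unitary, acyclic or deformable to a unitary bundle. Our main result, Theorem~\ref{T:main}, extends \eqref{E:intro} to all flat superconnections. In particular it computes the torsion of \cite{H2} for every flux (Corollary~\ref{C:flux}).

The reduction of a superconnection to a flat bundle uses a splitting and a rescaling that were applied to norms in \cite{Mi1,Mi2}; here we follow the phase through both. For a flat bundle we compare the Witten deformations of $E$ and of the trivial bundle. Related uses of the Witten deformation occur in \cite{BZ,BFK,Br}. As in Cappell and Miller \cite{CM}, we use no Hermitian metric on $E$, so that all local terms cancel in the comparison. The sign comes from working with the determinant of a first order operator instead of its square. The only comparison theorem that we assume is that of Cheeger and M\"uller \cite{Ch,Mu} for the trivial line bundle.

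The paper is organized as follows. Section~\ref{S:lines} fixes all sign conventions. In Section~\ref{S:pair} we attach a canonical element to a pair of differentials and compute its variation. In Section~\ref{S:super} we define the refined analytic torsion of a flat superconnection and reduce it to that of a flat bundle. Section~\ref{S:rel} contains the estimates for relative determinants. In Section~\ref{S:comp} we state and prove the comparison theorem.

Parities are written $\ev,\od$, and $[1]$ denotes the reversal of parity.

\section{The determinant line of a $\Z_2$-graded finite dimensional complex}\label{S:lines}
In this section $V=V^\ev\oplus V^\od$ denotes a complex vector space with $\dim V^\ev=\dim V^\od=n<\infty$. We put the conventions of \cite[Section 2]{H2} in a form in which no dimensions have to be counted.

\subsection{The canonical isomorphism}
Set $\Det V=\wedge^nV^\ev\otimes(\wedge^nV^\od)^{-1}$. An isomorphism $J:V^\od\to V^\ev$ defines the element
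\[
\langle J\rangle=(-1)^{n(n+1)/2}\,Jc\otimes c^{-1}\in\Det V,\qquad 0\ne c\in\wedge^nV^\od .
\]
Thus $\langle GJ\rangle=\det G\cdot\langle J\rangle$ for $G\in GL(V^\ev)$. We identify $\Det(V\oplus V')$ with $\Det V\otimes\Det V'$, and $\Det V[1]$ with $(\Det V)^{-1}$, by the rules $\langle J\oplus J'\rangle=\langle J\rangle\otimes\langle J'\rangle$ and $\langle J^{-1}\rangle=\langle J\rangle^{-1}$.

Let $d$ be an odd differential on $V$. Choose a graded decomposition $V=V_H\oplus V'$ with $V'=V_+\oplus dV_+$, $dV_H=0$ and $d$ injective on $V_+$. Let $h$ be the inverse of $d$ on $dV_+$ and zero on $V_+$. Identifying $V_H$ with $H(V)$, define
\begin{equation}\label{E:phi}
\phi_V:\Det V\to\Det H(V),\qquad
\phi_V\langle J_H\oplus J'\rangle=\det\big(J'(d-h)|_{V'^{\ev}}\big)\,\langle J_H\rangle .
\end{equation}
This is the usual isomorphism multiplied by a sign that depends only on the numbers $a_k=\dim V_+^{\bar k}$, so it is independent of the choices. It is the map of \cite{H2} with $\mathcal N=\frac12a_0(a_0+1)+\frac12a_1(a_1-1)$, which is the value of $\mathcal N$ used in the proof of Proposition~2.7 there. The refined torsion of an odd involution $\Gamma$ is $\phi_V\langle\Gamma\rangle$.

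By \eqref{E:phi}, $\phi$ is natural under isomorphisms and multiplicative under direct sums. Replacing $d$ by $td$ multiplies it by a fixed integer power of $t$. Since $(d-h)^{-1}=h-d$ on $V'$, replacing $(V,d)$ by $(V[1],-d)$ inverts it.

\begin{lemma}\label{L:cont}
Let $j_t:V_t\to W_t$ be a continuous family of chain maps between continuous families of complexes as above. If $j_0$ is an injective quasi-isomorphism, then so is $j_t$ for small $t$, and $\phi_{W_t}^{-1}\circ j_{t*}\circ\phi_{V_t}$ is continuous in $t$.
\end{lemma}
\begin{proof}
Since $W_0/j_0V_0$ is acyclic, $W_0=j_0V_0\oplus Y_0\oplus dY_0$ with $d$ injective on $Y_0$. Extend $Y_0$ to a continuous family of graded subspaces $Y_t$. For small $t$ we still have $W_t=j_tV_t\oplus Y_t\oplus dY_t$, and \eqref{E:phi} is continuous on the acyclic complex $Y_t\oplus dY_t$.
\end{proof}

\subsection{Filtered complexes}
Let $C$ be a $\Z_2$-graded complex with a finite decreasing filtration, and suppose that the page $E_2$ of its spectral sequence is a space as above. Composing the maps $\phi$ of the pages $E_k$, $k\ge2$, we get, cf. \cite{AS,Mi2},
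\[
\kappa:\Det E_2\longrightarrow\Det E_\infty=\Det H(C).
\]
The last identification is induced by any splitting of the filtration of $H(C)$. The map $\kappa$ is natural for filtered chain maps that induce an isomorphism on $E_2$.

\begin{lemma}\label{L:kappa}
If $C=V$ is finite dimensional and $d$ raises the filtration degree by at least two, then $\kappa=\phi_V$.
\end{lemma}
\begin{proof}
As a filtered complex, $V$ is the direct sum of a complex with zero differential and of acyclic complexes of dimension two. On each summand the two maps agree, and both are multiplicative.
\end{proof}

\section{The canonical element of a pair of differentials}\label{S:pair}
In this section we extend the construction of \cite{BK2,H2} by allowing the operator $\Gamma d\Gamma$ to be replaced by an independent differential $\delta$. The result is a square root version of the torsion of a bi-complex in \cite{CM}.

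\subsection{Determinants and $\eta$-invariants}\label{SS:facts}
We consider sums of a differential operator and a smoothing operator. Such an operator is of \emph{Laplace type} if its principal symbol is $|\xi|^2$ for some Riemannian metric. It is of \emph{Dirac type} if its square is of Laplace type and its principal symbol is self-adjoint for some Hermitian metric.

For an invertible $P$ of Dirac type, $\Det P$ and $\Det^+P$ are the $\zeta$-regularized determinants with an Agmon angle in $(-\pi,0)$ and in $(0,\pi)$, respectively. For Laplace type we use an angle in $(0,2\pi)$. The determinants do not depend on the angle within these ranges. As in \cite{BK2,H2},
\[
\eta(P)=\tfrac12\big(\eta(0,P)+m_+-m_-+m_0\big),
\]
where $m_\pm$ and $m_0$ count the eigenvalues on the two imaginary half-axes and at $0$. We use the following known facts.

\smallskip
(a) A classical pseudo-differential operator is of \emph{odd class} if the homogeneous terms of its symbol satisfy $a_j(x,-\xi)=(-1)^ja_j(x,\xi)$. These operators form an algebra, which contains the differential and the smoothing operators, and the inverses of its invertible elliptic elements. Since $m$ is odd, the algebra has a trace $\TR$ that vanishes on differential operators and equals $\Tr$ on smoothing operators. If $Z$ is of odd class and $L$ is invertible of Laplace type, then $\Tr(ZL^{-s})$ is regular at $s=0$ with value $\TR Z$. In particular $\zeta(0,L)=0$. See \cite{KV,Gr}.

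\smallskip
(b) In a smooth family $P_t$ of Dirac type, $\eta(P_t)\in\C/\Z$ is smooth. Its derivative $\dot\eta(P_t)$ is the integral of a local expression in the full symbols \cite{APS,Gi}. Hence it is not affected by smoothing perturbations, and twisting by a flat bundle of rank $N$ multiplies it by $N$.

\smallskip
(c) For an invertible $P$ of Dirac type, cf. \cite[Section 4]{BK1},
\begin{equation}\label{E:cuts}
(\Det P)^2=e^{-2\pi i\eta(P)}\Det(P^2),\qquad \Det P=e^{-2\pi i\eta(P)}\Det^+P .
\end{equation}
Indeed, up to finitely many eigenvalues the two $\zeta$-functions of $P$ are $\zeta_>(s)+e^{\mp i\pi s}\zeta_<(s)$, where $\zeta_>$ and $\zeta_<$ belong to the two halves of the spectrum, and $\zeta_<(0)\equiv-\eta(P)$ modulo $\Z$ by (a).

\smallskip
By (a) and \eqref{E:cuts}, a smooth invertible family of Dirac type satisfies
\begin{equation}\label{E:vardet}
\frac{d}{dt}\log\Det P_t=\TR(P_t^{-1}\dot P_t)-i\pi\dot\eta(P_t).
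\end{equation}
Also $\Det(P(1+S))=\Det P\cdot\det(1+S)$ for smoothing $S$, in both types. If $P_0$ and $P_1$ are of Dirac type and have the same principal symbol, we set
\[
\cs(P_0,P_1)=\int_0^1\dot\eta(P_t)\,dt\in\C
\]
for any path $P_t$ with that symbol. Such operators form an affine space, so the path does not matter.

\subsection{The canonical element}
Let $C$ be the space of smooth sections of a $\Z_2$-graded bundle over $M$. Let $d,\delta$ be odd operators with $d^2=\delta^2=0$, and let $\Gamma$ be an odd bundle involution. Put $D=d+\delta$. We assume that $d$ and $\delta$ are first order differential operators up to smoothing terms, that $\Delta=D^2$ is of Laplace type, and that $P=\Gamma D|_{C^\ev}$ is of Dirac type.

Fix $\lambda\ge0$. Let $\Pi$ be the spectral projection of $\Delta$ for the eigenvalues of modulus at most $\lambda$, and put $W=\im\Pi$, $W'=\Ker\Pi$. Both spaces are invariant under $d$ and $\delta$. On $W'$ the operator $\delta\Delta^{-1}$ is a contraction, so $W'=dW'\oplus\delta W'$ and $H(W,d)=H(C,d)$. Since $P$ has index zero, there is an isomorphism $K:W^\ev\to W^\od$.

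Let $\Pi_-=d\delta\Delta^{-1}(1-\Pi)|_{C^\ev}$ be the projection onto $dW'\cap C^\ev$. It is of odd class. Set
\[
\zeta_-(s)=\Tr(\Pi_-\Delta^{-s}),\qquad \cZ=\exp\big(i\pi\zeta_-(0)-\zeta_-'(0)\big),\qquad \widetilde D=K\Pi+D(1-\Pi):C^\ev\to C^\od .
\]
Thus $\cZ$ is the regularized determinant of $-\Delta$ on $\im\Pi_-$. Define
\begin{equation}\label{E:tau}
\tau(d,\delta,\Gamma)=\Det(\Gamma\widetilde D)\cdot\cZ^{-1}\cdot\phi_W\langle K^{-1}\rangle\in\Det H(C,d).
\end{equation}

When $\delta=\Gamma d\Gamma$, we have $\Gamma D=\B:=\Gamma d+d\Gamma$ and $\Delta=\B^2$. Let $\B^+$ and $\B^-$ be the restrictions of $\B$ to $\delta W'\cap C^\ev$ and to $dW'\cap C^\ev$. The canonical element of \cite{BK2,H2} is
\begin{equation}\label{E:rho}
\rho(d,\Gamma)=\frac{\Det\B^+}{\Det(-\B^-)}\,\phi_W\langle\Gamma\rangle .
\end{equation}

\begin{lemma}
The element \eqref{E:tau} does not depend on $K$ or $\lambda$, and $\tau(d,\Gamma d\Gamma,\Gamma)=\rho(d,\Gamma)$.
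\end{lemma}
\begin{proof}
Replacing $K$ by $KG$ multiplies the first factor of \eqref{E:tau} by $\det G$ and the last by $(\det G)^{-1}$.

When $\lambda$ grows, an acyclic finite dimensional complex $V$ passes from $W'$ to $W$. Extend $K$ by $D|_V$, so that $\widetilde D$ does not change. With $h=\delta\Delta^{-1}$, the operator $D^{-1}(d-h)$ is $1$ on $\delta V$ and $-\Delta^{-1}$ on $dV$. So $\phi_V\langle D^{-1}\rangle=\det(-\Delta|_{dV\cap C^\ev})^{-1}$, which cancels the change of $\cZ^{-1}$.

For the last claim take $K=\Gamma$, so that $\Det(\Gamma\widetilde D)=\Det\B^+\Det\B^-$. Take $\lambda$ so large that the spectrum of $\B$ on $W'$ lies in $\{|\arg(\pm z)|<\pi/4\}$. For the angle $-\pi/2$,
\[
\zeta(s,\B^-)+\zeta(s,-\B^-)=(1+e^{-i\pi s})\,\zeta_-(s/2).
\]
Hence $\Det\B^-\Det(-\B^-)=\cZ$.
\end{proof}

By \eqref{E:rho}, $\rho$ is multiplicative under direct sums, and $\rho(td,\Gamma)=t^a\rho(d,\Gamma)$ for $t>0$, with $a\in\C$ independent of $t$. Since $\Gamma$ interchanges $dW'$ and $\delta W'$ and commutes with $\B$, passing to $(C[1],-d,\Gamma)$ inverts $\rho$.

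\subsection{The anomaly formula}
\begin{proposition}\label{P:var}
Let $(d,\delta_t,\Gamma_t)$, $0\le t\le1$, be a smooth family of triples as above with $d$ fixed. Then
\[
\tau(d,\delta_1,\Gamma_1)\cdot\exp\Big(i\pi\int_0^1\dot\eta(P_t)\,dt\Big)=\tau(d,\delta_0,\Gamma_0).
\]
\end{proposition}
\begin{proof}
Work near a point $t_0$, with $\lambda$ chosen so that $\Pi_t$ is smooth. Put $\beta=[\dot\Pi,\Pi]$ and solve $\dot u=\beta u$, $u_{t_0}=1$. Then $u_t$ is even, $u_t-1$ is smoothing, and $u_t\Pi_{t_0}u_t^{-1}=\Pi_t$. Moreover $u_t$ commutes with $d$, and it acts trivially on cohomology because $\Pi_t$ does. With $K_t=u_tK_{t_0}u_t^{-1}$ the last factor of \eqref{E:tau} is therefore constant. By \eqref{E:vardet} it remains to prove
\[
\TR\big((\Gamma\widetilde D)^{-1}\tfrac{d}{dt}(\Gamma\widetilde D)\big)=\tfrac{d}{dt}\log\cZ .
\]

The derivative of $\Gamma$ contributes $\TR(\Gamma\dot\Gamma|_{C^\od})=0$. Conjugating $\widetilde D$ by $u_t$ changes the left side by traces of the commutator $\beta$ on $C^\ev$ and $C^\od$, which vanish. It does not change $\cZ$. So we may assume that $\Pi$ and $K$ are constant. The left side is then the sum of the canonical traces, on $W'^{\ev}$, of $\Delta^{-1}\delta\dot\delta$ and $\Delta^{-1}d\dot\delta$.

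Since $\delta\dot\delta=-\dot\delta\delta$, the first operator takes values in $\delta W'$ and vanishes on $\delta W'$. It has the form $(1-\Pi_-)Z\Pi_-$, so its trace is zero. The second takes values in $dW'$, and $\dot\Delta\Pi_-=d\dot\delta\Pi_-$. So its trace is $\TR(\Pi_-\Delta^{-1}\dot\Delta)$.

On the other hand, $\dot\Pi_-$ is off-diagonal with respect to $\Pi_-$, which commutes with $\Delta$. Hence $\dot\zeta_-(s)=-s\Tr(\Pi_-\Delta^{-1}\dot\Delta\Delta^{-s})$. By (a), $\zeta_-(0)$ is constant and $\frac d{dt}\log\cZ=\TR(\Pi_-\Delta^{-1}\dot\Delta)$.
\end{proof}

\section{The refined analytic torsion of a flat superconnection}\label{S:super}
In this section we define the refined analytic torsion of a flat superconnection and show that it equals that of the cohomology bundle. We then relate it to the twisted torsion of \cite{H2}.

\subsection{Flat superconnections}
Let $E=E^\ev\oplus E^\od$ be a graded complex vector bundle, and put $N=\operatorname{rank}E^\ev-\operatorname{rank}E^\od$. We grade $\Omega(M,E)$ by total parity. A $q$-form $\alpha$ acts by $\alpha\wedge\cdot$ on $\Omega(M,E^\ev)$ and by $(-1)^q\alpha\wedge\cdot$ on $\Omega(M,E^\od)$. Accordingly, a graded connection gives the odd operator $\nabla=\nabla^\ev\oplus(-\nabla^\od)$.

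A \emph{flat superconnection} is an odd operator $\A=\A_0+\A_1+\cdots$ that satisfies the Leibniz rule and $\A^2=0$. Here $\A_k$ raises the form degree by $k$. A Riemannian metric $g$ defines the chirality operator
\[
\Gamma\omega=i^r(-1)^{q(q+1)/2}\star\omega,\qquad\omega\in\Omega^q(M,E).
\]
On scalar forms, $\Gamma d\Gamma=d^*$. We write $\B(\A)$ for the even part of $\Gamma\A+\A\Gamma$, and $\rho(\A,g)$ for $\rho(\A,\Gamma)$.

Flatness implies that $\A_0^2=0$ and that $\A_0$ is parallel. So $\cH=\Ker\A_0/\im\A_0$ is a graded vector bundle, and $\A_1$ induces a flat connection $\nabla^\cH$ on it. The filtration by form degree has $E_2=H^\bullet(M,\cH)$ and gives
\[
\kappa_\A:\Det H^\bullet(M,\cH)\longrightarrow\Det H^\bullet(\A).
\]

Choose a graded decomposition $E=\cH\oplus F\oplus\A_0F$ with $\Ker\A_0=\cH\oplus\A_0F$, and identify $\A_0F$ with $F[1]$. Choose any graded connection $\nabla$ on $F$. The formula
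\begin{equation}\label{E:cone}
\A_F(x,y)=(\nabla x-\nabla^2y,\ x-\nabla y),\qquad x,y\in\Omega(M,F),
\end{equation}
defines an acyclic flat superconnection on $F\oplus F[1]$. The next lemma is known, cf. \cite{AC} and \cite[Section 3]{Mi2}; we include a short proof.

\begin{lemma}\label{L:split}
There is an even $\Omega(M)$-linear automorphism $u$ of $\Omega(M,E)$, with $u-1$ raising the form degree, such that $u^{-1}\A u=\A'\oplus\A_F$. Here $\A'=\nabla^\cH+\A'_2+\A'_3+\cdots$ is a flat superconnection on $\cH$.
\end{lemma}
\begin{proof}
Let $\iota$ be the inverse of $\A_0$ on $\A_0F$ and zero on $\cH\oplus F$. The operator $\A\iota+\iota\A$ is $\Omega(M)$-linear and commutes with $\A$. Up to terms that raise the degree, it is the projection onto $F\oplus\A_0F$. So its spectral projection $p$ for the eigenvalue $1$ has the same three properties. Put
\[
u(z,x,y)=(1-p)z+x+(\A-\nabla)y .
\]
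Then $u$ is $\Omega(M)$-linear and $u-1$ raises the degree. It maps $\Omega(M,\cH)$ onto the $\A$-invariant submodule $\Ker p$. Also
\[
\A\big(x+(\A-\nabla)y\big)=\A(x-\nabla y)=u\big(0,\A_F(x,y)\big).
\]
Finally, comparing the terms of degrees $0$ and $1$ in $\A u=u(\A'\oplus\A_F)$ gives $\A'_0=0$ and $\A_1'=\nabla^\cH$.
\end{proof}

\subsection{The definition and the reduction theorem}
Let $\eta_\triv=\frac12\eta(0,\B(d))$, where $d$ is the de Rham differential on scalar forms.

\begin{definition}\label{D:an}
Put $\A^\circ=\nabla^\cH\oplus\A_F$. The refined analytic torsion of $\A$ is
\[
\rho_\an(\A)=\rho(\A,g)\cdot\exp\Big(i\pi N\eta_\triv+i\pi\cs\big(\B(\A^\circ),\B(\A)\big)\Big)\in\Det H^\bullet(\A).
\]
\end{definition}

The term $\cs$ is the integral of a local density. It vanishes when $\A$ is a flat connection, and we recover the definition of \cite{BK2}. In that case $\rho_\an$ is independent of $g$, by \cite[Theorem 9.6]{BK2} or by Proposition~\ref{P:var} and (b). For a graded flat bundle,
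\begin{equation}\label{E:graded}
\rho_\an(\nabla^\cH)=\rho_\an(\nabla^{\cH^\ev})\otimes\rho_\an(\nabla^{\cH^\od})^{-1}.
\end{equation}

\begin{theorem}\label{T:red}
For every flat superconnection, $\rho_\an(\A)=\kappa_\A\big(\rho_\an(\nabla^\cH)\big)$. In particular $\rho_\an(\A)$ is independent of the metric and of all other choices.
\end{theorem}

The next two subsections contain the proof.

\subsection{The acyclic summand}
The analogue of the following lemma for the Ray--Singer metric is in \cite[Section 3]{Mi2}.

\begin{lemma}\label{L:cone}
$\rho(\A_F,g)=1$.
\end{lemma}
\begin{proof}
The kernel of $\A_F$ equals its image and consists of the pairs $(\nabla w,w)$. On it the signature operator $\B$ is $\A_F\Gamma$. In the coordinate $w$, which has the opposite parity, this is the Dirac type operator
\[
\B'=\Gamma\nabla-\nabla\Gamma,\qquad\text{and}\qquad\Gamma\B'\Gamma=-\B' .
\]

Suppose that $\B'$ is invertible. Since $\B$ commutes with $\A_F$, it is then invertible on $\Ker\A_F$ and on the quotient by $\Ker\A_F$. So we may take $W=0$. The operator $\B^-$ is conjugate to $\B'$ on odd $w$. The operator $\B^+$ is conjugate to $\B'$ on even $w$, hence to $-\B'$ on odd $w$. Thus $\B^+$ and $-\B^-$ have the same eigenvalues and algebraic multiplicities, and \eqref{E:rho} equals $1$.

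In general, let $\Pi_0$ be the spectral projection of $\B'$ for the eigenvalue $0$. It commutes with $\Gamma$ and with the parity operator $\epsilon$. Replace $\nabla$ by $\nabla+z\Gamma\epsilon\Pi_0$ in \eqref{E:cone}. This changes $\A_F$ by a smoothing operator and keeps it an acyclic differential. It replaces $\B'$ by $\B'+2z\epsilon\Pi_0$, which is invertible for $z\neq0$. The argument above gives $\rho=1$ for $z\ne0$. By Lemma~\ref{L:cont} with $V_t=0$, $\rho$ is continuous at $z=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:red}}
Let $u$ be as in Lemma~\ref{L:split} and put $u_t=1+t(u-1)$. The map $u_t$ carries the pair $(u_t^{-1}\A u_t,\Gamma)$ to $(\A,u_t\Gamma u_t^{-1})$. Proposition~\ref{P:var} gives
\[
\rho(\A,g)\,e^{i\pi\cs(\B(u^{-1}\A u),\B(\A))}=u_*\,\rho(\A'\oplus\A_F,g).
\]
The map $u$ is filtered and induces the identity on $E_1=\Omega(M,\cH)$, so it intertwines the maps $\kappa$. By Lemma~\ref{L:cone} and the additivity of $\cs$, we may assume that $\A=\nabla+\A_2+\A_3+\cdots$ with $\nabla$ flat.

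Let $\deg$ be the form degree operator, and put
\[
\A_{(t)}=t^{-1}t^{\deg}\A\,t^{-\deg}=\nabla+t\A_2+t^2\A_3+\cdots,\qquad c(t)=\cs\big(\B(\nabla),\B(\A_{(t)})\big).
\]
For $t\ge0$ define $R(t)\in\C^*$ by
\[
\rho(\A_{(t)},g)\,e^{i\pi c(t)}=R(t)\,\kappa_{\A_{(t)}}\rho(\nabla,g).
\]
Then $R(0)=1$, and we must show that $R(1)=1$.

Put $V=H^\bullet(M,E,\nabla)$. Choose degree preserving chain maps $j_0:V\to\Omega(M,E)$ and $p:\Omega(M,E)\to V$ that induce the identity. Choose $h$ of degree $-1$ with $\nabla h+h\nabla=1-j_0p$ and $h^2=hj_0=ph=0$. By the perturbation lemma \cite{Cr},
\[
j_t=\big(1+h(\A_{(t)}-\nabla)\big)^{-1}j_0,\qquad\partial_t=p(\A_{(t)}-\nabla)j_t
\]
define a differential $\partial_t$ on $V$ and a quasi-isomorphism $j_t:(V,\partial_t)\to(\Omega(M,E),\A_{(t)})$. Both are polynomial in $t$. The differential $\partial_t$ raises the degree by at least two, and $j_t$ is filtered and induces the identity on $E_2$. By Lemma~\ref{L:kappa},
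\begin{equation}\label{E:model}
\kappa_{\A_{(t)}}=j_{t*}\circ\phi_{(V,\partial_t)}.
\end{equation}

\emph{$R$ is continuous at $0$.} Choose $\lambda$ so that the projection $\Pi_t$ of $\A_{(t)}$ is smooth near $t=0$. Then the scalar factor in \eqref{E:rho} is continuous. The chain map $\Pi_tj_t:V\to W_t$ is a quasi-isomorphism, and it is injective at $t=0$ because $\partial_0=0$. Now apply Lemma~\ref{L:cont} and \eqref{E:model}.

\emph{$R$ is homogeneous.} Fix $t>0$ and put $\Gamma_s=s^{-\deg}\Gamma s^{\deg}$. The map $t^{\deg}$ carries $(t^{-1}\A,\Gamma_t)$ to $(\A_{(t)},\Gamma)$. The signature operator of $(t^{-1}\A,\Gamma_s)$ is conjugate to $(s/t)\B(\A_{(s)})$, so it has the same $\eta$-invariant as $\B(\A_{(s)})$. Proposition~\ref{P:var}, applied between $s=t$ and $s=1$, gives
\[
\rho(\A_{(t)},g)e^{i\pi c(t)}=(t^{\deg})_*\,\rho(t^{-1}\A,\Gamma)e^{i\pi c(1)}=t^{-a}(t^{\deg})_*\,\rho(\A,g)e^{i\pi c(1)}.
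\]
Since $j_t=t^{\deg}j_1t^{-\deg}$ and $\partial_t=t^{-1}t^{\deg}\partial_1t^{-\deg}$, \eqref{E:model} shows that $\kappa_{\A_{(t)}}$ is a fixed power of $t$ times $(t^{\deg})_*\kappa_\A$. Hence $R(t)=t^bR(1)$ for some $b\in\C$.

Since $R(t)\to1$ as $t\to0$, we get $b=0$ and $R(1)=1$. \qed

\subsection{The twisted de Rham complex}
Let $E$ be an ungraded flat bundle and let $H=H_3+H_5+\cdots$ be a closed complex form. Then $\nabla^H$ is a flat superconnection with $\cH=E$. The torsion defined in \cite{H2} is
\[
\widehat\rho_\an(\nabla^H)=\rho(\nabla^H,g)\,e^{i\pi N\eta^H_\triv},\qquad\eta^H_\triv=\tfrac12\eta(0,\B(d^H)).
\]
By (b), $\cs(\B(\nabla),\B(\nabla^H))=N\cs(\B(d),\B(d^H))$. Therefore
\begin{equation}\label{E:k}
\widehat\rho_\an(\nabla^H)=i^{Nk}\rho_\an(\nabla^H),\qquad k=2\big(\eta^H_\triv-\eta_\triv-\cs(\B(d),\B(d^H))\big).
\end{equation}
The number $k=k(H,g)$ does not depend on $E$. It is an integer because $\frac12\eta(0,P)\equiv\eta(P)$ modulo $\frac12\Z$.

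\section{Relative determinants of flat bundles}\label{S:rel}
In this section $E$ is an ungraded flat bundle of rank $N$ and $E_0=M\times\C^N$. We fix an open ball $U\subset M$ and a flat trivialization of $E|_U$. We study the ratio of the determinants of an operator twisted by $E$ and by $E_0$.

\subsection{Twisted operators}
Let $Q$ act on the sections of a bundle $S$. Suppose that $Q$ is a differential operator, or that its kernel is supported close to the diagonal or in $U\times U$. Then flat trivializations define an operator $Q_E$ on $S\otimes E$. For $Q$ of Dirac or Laplace type with $Q_E$ and $Q_{E_0}$ invertible, put
\[
\cD(Q)=\Det Q_E/\Det Q_{E_0}.
\]

In flat frames, $Q_E$ and $Q_{E_0}$ have the same full symbol. So do their resolvents and their complex powers, also after composition with twisted operators. For such a pair $Z=(Z_E,Z_{E_0})$, the difference of the two kernels is smooth near the diagonal. Let $\tr Z$ be the integral of its pointwise trace over the diagonal. The function $\tr(Q^{-s})$ is entire and equals $\zeta(s,Q_E)-\zeta(s,Q_{E_0})$. Differentiating, we obtain
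\begin{equation}\label{E:rel}
\frac d{dt}\log\cD(Q_t)=\tr(\dot Q_tQ_t^{-1}).
\end{equation}

We now let a real parameter $T$ tend to $+\infty$. A family of operators is \emph{tempered} if, for some $l$, each of its Sobolev norms $H^s\to H^{s-l}$ grows at most polynomially in $T$. It is \emph{negligible} if all its norms $H^s\to H^{s'}$ are $O(T^{-\infty})$. The negligible families form an ideal in the tempered ones, and their trace norms are $O(T^{-\infty})$. So a negligible perturbation of an operator with tempered inverse multiplies its determinant by $1+o(1)$.

Let $Q_T=\sum_{j=0}^lT^jQ_{(j)}$, where $Q_{(j)}$ is a differential operator of order at most $l-j$. The family is \emph{elliptic with parameter} if its joint symbol $\sum_jT^j\sigma_{l-j}(Q_{(j)})(\xi)$ is invertible for $(\xi,T)\neq0$, $T\ge0$. It then has a tempered parametrix $R_T$ modulo negligible families, with kernel supported as close to the diagonal as we wish \cite[\S9]{Sh}. Twisting the parametrix identity, we find that $Q_{T,E}$ is invertible for large $T$ and that
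\begin{equation}\label{E:param}
Q_{T,E}^{-1}=R_{T,E}+\text{negligible},
\end{equation}
with $R_T$ independent of $E$. This holds uniformly in compact families.

\subsection{The invariant of a vector field}
Let $X$ be a nowhere vanishing vector field, and put $\hat c(X)=X^\flat\wedge+\iota_X$. This operator anticommutes with $\Gamma$ and with the symbol of $d+d^*$. Hence $\sigma_X=|X|^{-1}\Gamma\hat c(X)$ is a skew-adjoint endomorphism of $\wedge^{\mathrm{even}}T^*M\otimes\C$ with square $-1$, and it commutes with the symbol of $\B(d)$. Such splittings by a vector field go back to Atiyah \cite{At}.

Let $\B_X^\pm$ be the compression of $\B(d)$ to the subbundle where $\sigma_X=\pm i$. Both operators are of Dirac type, and $\B(d)-\B_X^+\oplus\B_X^-$ has order zero. Define
\begin{equation}\label{E:etaX}
\eta_X(E)=\eta\big((\B_X^-)_E\big)-N\eta(\B_X^-)\in\C/\Z .
\end{equation}
By (b), this number is unchanged under deformations of $\B^-_X$. So it depends only on $E$ and on the homotopy class of $X$. It is the invariant of a flat bundle studied in \cite{APS,Gi}. For $m=3$, $\B_X^-$ has the symbol of a $\mathrm{spin}^c$ Dirac operator.

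\begin{lemma}\label{L:massive}
Let $T\to\infty$.
\begin{enumerate}
\item If $Q_T$ has joint symbol $|\xi|^2+T^2v(x)$ with $v>0$, then $\cD(Q_T)\to1$.
\item The family $Q_T=\B(d)+T\Gamma\hat c(X)$ is elliptic with parameter, and $\cD(Q_T)\to e^{-2\pi i\eta_X(E)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{E:rel} and \eqref{E:param}, moving along a path of families that are elliptic with parameter multiplies $\cD$ by $1+O(T^{-\infty})$. In (1) we move linearly to $Q_0+T^2$. In (2) we move linearly to $(\B_X^++iT)\oplus(\B_X^--iT)$. Along the latter path the joint symbol has the eigenvalues $\pm|\xi|\pm iTw(x)$ with $w>0$, so it is invertible.

Let $(Q,\omega)$ be one of the pairs $(Q_0+T^2,1)$, $(\B_X^++iT,i)$, $(\B_X^--iT,-i)$. Put the spectral cut along $-\omega\R_+$. For $\mu\ge0$, the operator $Q+\mu\omega$ belongs to the same family, with a larger parameter. So $\tr\big((Q+\mu\omega)^{-1}\big)=O((T+\mu)^{-\infty})$ by \eqref{E:param}. The integral formula for complex powers gives
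\[
\tr(Q^{-s})=\omega^{1-s}\,\frac{\sin\pi s}{\pi}\int_0^\infty\mu^{-s}\,\tr\big((Q+\mu\omega)^{-1}\big)\,d\mu,\qquad\operatorname{Re}s<1 .
\]
Therefore the ratio of the determinants for this cut tends to $1$.

In the first two cases this ratio is $\cD(Q)$. In the third it is the ratio of the determinants $\Det^+$. By \eqref{E:cuts}, $\cD(Q)$ is that ratio times $\exp(-2\pi i(\eta(Q_E)-N\eta(Q)))$. By (b), this factor is $e^{-2\pi i\eta_X(E)}$ for every $T$.
\end{proof}

\subsection{Perturbations supported in a ball}
\begin{lemma}\label{L:ball}
Let $Q_T$ be elliptic with parameter, and of Dirac or Laplace type for each $T$. Let $Y_T$ be the sum of a tempered bundle endomorphism and a smoothing operator whose kernel has polynomially bounded derivatives, both supported in a fixed compact subset of $U\times U$. Suppose that the untwisted operator $Q_T+Y_T$ has an inverse with polynomially bounded $L^2$-norm. Then for large $T$ the operator $(Q_T+Y_T)_E$ has a tempered inverse, and
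\[
\cD(Q_T+Y_T)/\cD(Q_T)\to1 .
\]
The conclusions hold uniformly in compact families.
\end{lemma}
\begin{proof}
We omit $T$. By elliptic regularity, $(Q+Y)^{-1}_{E_0}$ is tempered. Choose $\chi\in C_c^\infty(U)$ with $Y=\chi Y\chi$, and put $G_E=\chi Q_E^{-1}\chi$. Through the trivialization over $U$, the operators $G_E$ and $G_{E_0}$ act on the same space. By \eqref{E:param} their difference is negligible.

For $z\in\C$, the operator $(Q+zY)_E$ is invertible exactly when $1+zYG_E$ is. In that case
\begin{align}
(Q+zY)_E^{-1}&=Q_E^{-1}-zQ_E^{-1}\chi(1+zYG_E)^{-1}YQ_E^{-1},\label{E:w1}\\
\chi(Q+zY)_E^{-1}\chi&=G_E(1+zYG_E)^{-1}.\label{E:w2}
\end{align}
By \eqref{E:w2}, $(1+YG_{E_0})^{-1}=1-Y(Q+Y)^{-1}_{E_0}\chi$ is tempered. Hence $1+YG_E$, which is a negligible perturbation of $1+YG_{E_0}$, has a tempered inverse. By \eqref{E:w1}, so does $(Q+Y)_E$.

Now fix $T$. The operators $YG_E$ and $YG_{E_0}$ are compact. So $1+zYG_E$ and $1+zYG_{E_0}$ are invertible for $z$ outside a discrete set. There \eqref{E:rel} and \eqref{E:w2} give
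\begin{align*}
\frac d{dz}\log\cD(Q+zY)&=\Tr\big(YG_E(1+zYG_E)^{-1}-YG_{E_0}(1+zYG_{E_0})^{-1}\big)\\
&=\frac d{dz}\log\det\big((1+zYG_E)(1+zYG_{E_0})^{-1}\big),
\end{align*}
where $\det$ is the Fredholm determinant. Integrating along any path from $0$ to $1$ that avoids the discrete set, we get the exact identity
\[
\cD(Q+Y)/\cD(Q)=\det\big(1+Y(G_E-G_{E_0})(1+YG_{E_0})^{-1}\big).
\]
The operator added to $1$ is negligible, so the right side tends to $1$.
\end{proof}

\section{Comparison with the Farber--Turaev torsion}\label{S:comp}
In this section we recall the Farber--Turaev torsion in the conventions of Section~\ref{S:lines}, prove the comparison theorem, and give some consequences.

\subsection{The comparison theorem}
Let $f$ be a self-indexing Morse function, with $n_q$ critical points of index $q$. Choose $g$ so that the gradient is Morse--Smale, and so that near each critical point $p$ of index $q$ there are Euclidean coordinates $x=(x',x'')\in\R^q\times\R^{m-q}$ with $f=q-\frac12|x'|^2+\frac12|x''|^2$. Orient the descending cells $e_p$.

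For a flat bundle $E$, let $C^q(f,E)=\bigoplus_{\operatorname{ind}p=q}E_p$ be the Thom--Smale cochain complex. Integration over the cells is a chain map $I:\Omega(M,E)\to C^\bullet(f,E)$. It is bounded in the $C^0$-norm and induces an isomorphism on cohomology; see \cite{BZ} and Laudenbach's appendix there.

Let $U$ be an open ball containing all the critical points. Since $\chi(M)=0$, there is a nowhere vanishing vector field $X$ that equals $\operatorname{grad}f$ outside a compact subset of $U$. Every Euler structure is represented by such an $X$, cf. \cite{Tu,BH}.

A bijection from the odd to the even critical points, together with parallel transport in $U$, defines an isomorphism $J:C^{\mathrm{odd}}(f,E)\to C^{\mathrm{even}}(f,E)$. The Farber--Turaev torsion is
\[
\rho_X(E)=\phi_{C^\bullet(f,E)}\langle J\rangle\in\Det H^\bullet(M,E).
\]
Changing the bijection or the orientations of the cells multiplies it by $(\pm1)^N$. We fix this sign by a cohomological orientation. The real operator $i^{-r}\Gamma$ maps odd harmonic forms isomorphically to even ones, and we require that
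\begin{equation}\label{E:orient}
\rho_X(\C)\in\R_{>0}\cdot\langle i^{-r}\Gamma\rangle .
\end{equation}
For a graded flat bundle we put $\rho_X(\cH)=\rho_X(\cH^\ev)\otimes\rho_X(\cH^\od)^{-1}$ and $\eta_X(\cH)=\eta_X(\cH^\ev)-\eta_X(\cH^\od)$.

\begin{theorem}\label{T:main}
Let $M$ be a closed connected oriented manifold of odd dimension. Let $\A$ be a flat superconnection on a $\Z_2$-graded complex vector bundle $E$ over $M$, with cohomology bundle $\cH$, and put $N=\operatorname{rank}E^\ev-\operatorname{rank}E^\od$. Then
\[
\rho_\an(\A)=i^{N\nu(M)}\;e^{-2\pi i\,\eta_X(\cH)}\;\kappa_\A\big(\rho_X(\cH)\big),
\]
where $\nu(M)$ is defined in \eqref{E:intro} and $\eta_X$ in \eqref{E:etaX}.
\end{theorem}

By Theorem~\ref{T:red} and \eqref{E:graded}, it suffices to prove \eqref{E:intro} for an ungraded flat bundle $(E,\nabla)$. We do so in the next four subsections. Write $\gamma(E)=\rho_\an(\nabla)/\rho_X(E)\in\C^*$.

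\subsection{The trivial line bundle}\label{SS:triv}
Put $b=\sum_{q\ \mathrm{even}}b_q$. Let $z_q$ be the value at $0$ of the $\zeta$-function of the Laplacian on coexact $q$-forms. By (a), $z_q+z_{q-1}=-b_q$. Hence
\[
\sum_qz_q=-b,\qquad\sum_q(-1)^qz_q=\sum_q(-1)^qq\,b_q .
\]

Use \eqref{E:tau} with $\lambda=0$ and $K=\Gamma$. Since $\B(d)$ is self-adjoint, $\Det(\Gamma\widetilde D)$ has phase $\exp(-i\pi b/2-i\pi\eta_\triv)$. The phase of $\cZ$ is $\exp(i\pi\sum_{q\ \mathrm{odd}}z_q)$. Also $\langle\Gamma\rangle=i^{rb}\langle i^{-r}\Gamma\rangle$. Therefore
\[
\rho_\an(d)=i^{\nu(M)}\prod_q\Det{}'(d^*d|_{\Omega^q})^{(-1)^q/2}\cdot\langle i^{-r}\Gamma\rangle .
\]
This element has Ray--Singer norm one. So does $\rho_X(\C)$, by the Cheeger--M\"uller theorem \cite{Ch,Mu}; see \cite{BZ} for its form with the Thom--Smale complex. Now \eqref{E:orient} gives $\gamma(\C)=i^{\nu(M)}$, and so $\gamma(E_0)=i^{N\nu(M)}$. It remains to prove
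\begin{equation}\label{E:goal}
\gamma(E)/\gamma(E_0)=e^{-2\pi i\eta_X(E)} .
\end{equation}

\subsection{The Witten deformation}
On scalar forms put
\[
d_T=e^{-Tf}de^{Tf},\qquad\delta_T=e^{Tf}d^*e^{-Tf},\qquad D_T=d_T+\delta_T=d+d^*+T\hat c(\operatorname{grad}f),
\]
and $\Delta_T=D_T^2$. We twist these operators by $E$ as in Section~\ref{S:rel}. The twisted operators need not be self-adjoint. Multiplication by $e^{Tf}$ commutes with $\Gamma$ and carries $d_{T,E}$ to $\nabla$. Put
\[
\tau_T(E)=(e^{Tf})_*\,\tau(d_{T,E},\delta_{T,E},\Gamma)=\tau\big(\nabla,\,e^{2Tf}\Gamma\nabla\Gamma e^{-2Tf},\,\Gamma\big).
\]
By Proposition~\ref{P:var} and (b), $\tau_T(E)=e^{-i\pi Nc_T}\rho(\nabla,g)$ with $c_T$ independent of $E$. Hence, for every $T$,
\begin{equation}\label{E:ratio}
\frac{\gamma(E)}{\gamma(E_0)}=\frac{\tau_T(E)/\rho_X(E)}{\tau_T(E_0)/\rho_X(E_0)} .
\end{equation}
We compute the limit of the right side as $T\to\infty$.

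\subsection{The small eigenvalues}
For a critical point $p$ of index $q$, let $\psi_p$ be the positive multiple with $L^2$-norm one of
\[
\chi_0(|x|)\,e^{-T|x|^2/2}\,dx^1\wedge\dots\wedge dx^q .
\]
Here $\chi_0\ge0$ is a fixed cut-off that equals $1$ near $0$, and $x'$ is oriented as $e_p$. We take the support so small that it lies in $U$, meets $e_p$ only in $\{x''=0\}$, and meets no other cell of dimension $q$. Define $\Psi:C^\bullet(f,E)\to\Omega(M,E)$ by $\Psi v=\psi_p\otimes v$ for $v\in E_p$. Let $\Psi^*$ be its adjoint in the trivialization over $U$. Then $\Psi^*\Psi=1$.

We need two standard facts about the untwisted operator \cite[Chapter 5]{Z}. First, all derivatives of $D_T\psi_p$ are $O(T^{-\infty})$. Thus $D_{T,E}\Psi$ and $\Psi^*D_{T,E}$ are negligible for every $E$. Second, $\|D_T\omega\|\ge c\sqrt T\|\omega\|$ for large $T$ if $\omega$ is orthogonal to all $\psi_p$. It follows that the untwisted operator $L=\Delta_T+\Psi\Psi^*$ satisfies $L\ge3/4$ for large $T$.

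Choose $v\in C^\infty_c(U)$ with $v\ge0$ and $v>0$ at the critical points. For $|\mu|\le1/2$ write
\[
L-\mu=(\Delta_T+T^2v-\mu)+(\Psi\Psi^*-T^2v).
\]
The first summand has joint symbol $|\xi|^2+T^2(|df|^2+v)$. By Lemmas~\ref{L:ball} and \ref{L:massive}(1), $(L_E-\mu)^{-1}$ is tempered uniformly in $\mu$, and
\begin{equation}\label{E:L}
\cD(L|_{\Omega^q})\to1\qquad(0\le q\le m).
\end{equation}

Modulo negligible families, $L_E$ commutes with $\Psi\Psi^*$, and $\Delta_{T,E}\Psi\Psi^*$ vanishes. Multiplying out, we see that for $|\mu|=1/2$ the operator $\Delta_{T,E}-\mu$ is invertible, with
\[
(\Delta_{T,E}-\mu)^{-1}=-\mu^{-1}\Psi\Psi^*+(L_E-\mu)^{-1}(1-\Psi\Psi^*)+\text{negligible}.
\]
Take $\lambda=1/2$ in \eqref{E:tau}. Integrating over the circle gives
\begin{equation}\label{E:proj}
\Pi=\Psi\Psi^*+\text{negligible}.
\end{equation}
So $\Phi=\Pi\Psi:C^\bullet(f,E)\to W$ is a degree preserving isomorphism for large $T$, and $\Phi-\Psi$ is negligible. We take $K=\Phi J^{-1}\Phi^{-1}$.

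\subsection{Proof of \eqref{E:goal}}
We compare the three factors of \eqref{E:tau} for $E$ and for $E_0$.

\emph{The factor $\cZ$.} The complex $W'$ is $\Z$-graded and acyclic. So $\zeta_-(s)$ is a fixed integer combination of the $\zeta$-functions of $\Delta_{T,E}$ on the spaces $W'^q$. By (a), their values at $0$ are $-Nn_q$, both for $E$ and for $E_0$. The corresponding determinants are those of $\Delta_{T,E}(1-\Pi)+\Pi$ on $q$-forms. By \eqref{E:proj}, this operator is $L_E$ up to a negligible family. Now \eqref{E:L} gives
\begin{equation}\label{E:f1}
\cZ(E)/\cZ(E_0)\to1 .
\end{equation}

\emph{The factor $\Det(\Gamma\widetilde D)$.} By \eqref{E:proj}, $\widetilde D=D_{T,E}+\Psi J^{-1}\Psi^*$ up to a negligible family. For an even scalar form $\omega$,
\[
\|(D_T+\Psi J^{-1}\Psi^*)\omega\|^2=(L\omega,\omega)+O(T^{-\infty})\|\omega\|^2 .
\]
The untwisted operator has index zero, so it has a uniformly bounded inverse. We write
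\[
\Gamma(D_T+\Psi J^{-1}\Psi^*)=\big(\B(d)+T\Gamma\hat c(X)\big)+\big(T\Gamma\hat c(\operatorname{grad}f-X)+\Gamma\Psi J^{-1}\Psi^*\big).
\]
The second summand is supported in a fixed compact subset of $U\times U$. Lemmas~\ref{L:ball} and \ref{L:massive}(2) give
\begin{equation}\label{E:f2}
\Det(\Gamma\widetilde D_E)/\Det(\Gamma\widetilde D_{E_0})\to e^{-2\pi i\eta_X(E)} .
\end{equation}

\emph{The finite dimensional factor.} On $C^q(f,E)$ the map $Ie^{Tf}\Psi$ is multiplication by
\[
a_q(T)=\int_{e_p}e^{Tf}\psi_p\sim e^{qT}(T/\pi)^{m/4-q/2},
\]
which is independent of $E$. Since $f\le q$ on the cells of dimension $q$, the map $Ie^{Tf}(\Phi-\Psi)$ is $O(e^{qT}T^{-\infty})$ on $C^q(f,E)$. Hence $Ie^{Tf}\Phi=a_q(T)(1+o(1))$ in degree $q$. In particular, $Ie^{Tf}:W\to C^\bullet(f,E)$ is an isomorphism of complexes. By the naturality of $\phi$,
\begin{equation}\label{E:f3}
(e^{Tf})_*\,\phi_W\langle K^{-1}\rangle=(1+o(1))\prod_qa_q(T)^{(-1)^qNn_q}\cdot\rho_X(E).
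\end{equation}
The product is the same for $E$ and for $E_0$.

Inserting \eqref{E:f1}, \eqref{E:f2} and \eqref{E:f3} into \eqref{E:ratio}, we obtain \eqref{E:goal}. This completes the proof of Theorem~\ref{T:main}. \qed

\subsection{Consequences and examples}
Theorem~\ref{T:main} and \eqref{E:k} give the value of the torsion of \cite{H2}.

\begin{corollary}\label{C:flux}
Let $(E,\nabla)$ be a flat bundle of rank $N$ and let $H=H_3+H_5+\cdots$ be a closed complex form. Then
\[
\widehat\rho_\an(\nabla^H)=i^{N(\nu(M)+k(H,g))}\,e^{-2\pi i\eta_X(E)}\,\kappa_{\nabla^H}\big(\rho_X(E)\big).
\]
\end{corollary}

The next statement determines the $\eta$-invariant modulo $2\Z$ from the combinatorial torsion and $\eta_X(E)$. Unlike the results of \cite{Fa,BK3}, it involves no deformation of the connection.

\begin{corollary}
If $\nabla$ is Hermitian and acyclic, then
\[
e^{i\pi(\eta(\B(\nabla))-N\eta_\triv)}=i^{-N\nu(M)}\,e^{2\pi i\eta_X(E)}\,|\rho_X(E)|/\rho_X(E).
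\]
\end{corollary}
\begin{proof}
The computation of Subsection~\ref{SS:triv}, with all twisted Betti numbers zero, shows that $\rho_\an(\nabla)$ has phase $e^{-i\pi(\eta(\B(\nabla))-N\eta_\triv)}$. Since $\eta_X(E)$ is real, the claim follows from \eqref{E:intro}.
\end{proof}

Let $M=\R/2\pi\Z$, $\nabla=d+ia\,dx$ with $a\in\C\setminus\Z$, and let $X$ point in the positive direction. Then $\nu(M)=0$, $\B_X^-=-i\,d/dx$ and $\eta_X(E)=-a$. The normalization \eqref{E:orient} gives $\rho_X(E)=e^{-2\pi ia}-1$. So \eqref{E:intro} gives $\rho_\an(\nabla)=1-e^{2\pi ia}$, which is the determinant of $-i\,d/dx+a$.

Let $M=S^3$ and let $H$ be a $3$-form with $\int_MH\ne0$. Then $\nu(M)=-1$ and $\kappa_{d^H}(\rho_X(\C))=\int_MH$, so $\rho_\an(d^H)=-i\int_MH$. For real $H$ the operator $\B(d^H)$ is self-adjoint and invertible, while $\B(d)$ has a one dimensional kernel. Hence $k(H,g)$ is odd, and the factor $i^{Nk}$ in Corollary~\ref{C:flux} cannot be dropped.

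\end{document}
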